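\documentclass[pra,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Geometric Phases and Shortest Cycles of Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric phase of a mixed state is studied for cyclic evolutions of
constant rank, unitary or not. Every such cycle is resolved into cycles of
pure states with no increase of its Bures length. The resulting distribution
of Aharonov--Anandan phases is characterized by two simple properties, and its
mean phase factor gives the Uhlmann phase and visibility. We find the exact
infimum of the length for every distribution and, in every dimension, for
every phase and visibility. Unitary evolutions of large systems come
arbitrarily close to the general bound. It follows that a short cycle of mixed
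states can produce over $1.6$ times the largest phase available to a cycle of
pure states of the same length. Sharp bounds for the interferometric phase are
also given.
\end{abstract}

\maketitle

A pure state carried around a closed path gains a phase which, once its
dynamical part is removed, is fixed by the path. Berry \cite{berry} found this
phase in adiabatic motion, Simon \cite{simon} identified it with a holonomy,
and Aharonov and Anandan (A-A) \cite{aa} removed the adiabatic assumption. A
given phase requires a path of a certain size. In any dimension, a closed
piecewise smooth curve of pure states with A-A phase $\theta\in[0,2\pi]$ has
Fubini--Study length at least
\begin{equation}
\ell(\theta)=\sqrt{\theta(2\pi-\theta)}\le\pi . \label{ell}
\end{equation}
This is the isoholonomic inequality \cite{mont,hs} (see also \cite{pai}). It
limits the speed at which a geometric phase can be generated.

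For mixed states, Uhlmann \cite{uhl} defined a holonomy by transporting
purifications, and Sj\"{o}qvist \textit{et al}. \cite{sjo} defined an
interferometric phase, later extended to degenerate states and nonunitary
evolutions \cite{singh,tong}. Fu and Chen \cite{fc} obtained a phase for
unitary cycles from a one-form. They showed that it is an average of A-A
phases when the final propagator is a multiple of the identity, and they
related the phase of a composite system to that of its driven part. Their
phase is invariant under $U(1)$ transformations, but it is not determined by
the path of the state \cite{comment}. Weighted Berry curvatures meet a related
obstruction \cite{ks}.

The analogue of Eq.~(\ref{ell}) for mixed states is only partly known.
S\"{o}nnerborn \cite{son25} derived inequalities for the interferometric
holonomy of cycles with fixed degeneracies, and proved tightness for a fixed
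spectrum. For the Uhlmann holonomy, the only length bounds known to us are
those of He, Ding, and Liu \cite{he} for chiral two-band models and their
direct sums, where the connection is Abelian.

In this paper, we treat cycles of any constant rank, with no condition on the
propagator, the spectrum, or the degeneracies. We first show that the
description by A-A phases and the rule for composite systems have
counterparts for all such cycles which depend on the path alone, and that
together they single out Uhlmann's phase. Then we obtain the main result, the
sharp isoholonomic inequality for this phase. If the visibility and the phase
are combined into $z=1-q+qe^{i\theta}$, with $0\le q\le1$, the Bures length
$L$ obeys
\begin{equation}
L\ge 2\arcsin\left[\sqrt q\,\sin\frac{\ell(\theta)}{2}\right]. \label{main}
\end{equation}
This is optimal for every $z$ in every dimension $d\ge3$. We also find the
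optimal bound for $d=2$. Finally, we prove that Eq.~(\ref{main}) cannot be
improved for unitary evolutions if the dimension is unrestricted.

By a \textit{cycle} we mean a continuous, piecewise smooth family of density
operators $\rho(t)$ on $\mathbb C^d$, $0\le t\le\tau$, of constant rank, with
$\rho(\tau)=\rho(0)$. It is \textit{unitary} if it is generated by a
Hamiltonian on $\mathbb C^d$. A \textit{lift} is a continuous, piecewise
smooth $d\times n$ matrix $W(t)$ with $WW^\dagger=\rho$, where $n$ is
arbitrary. We write $\|\cdot\|$ for the Hilbert--Schmidt norm. The phase of
Ref.~\cite{fc} is the argument of
\begin{equation}
Z[W]=\Tr\left[W^\dagger(0)W(\tau)\right]
\exp\left(-\int_0^\tau\Tr[W^\dagger\dot W]\,dt\right) \label{Z}
\end{equation}
for the lift $W=U(t)\sqrt{\rho(0)}$, where $U(t)$ is the propagator.

To remove the dependence on the lift we choose the shortest one, following
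Uhlmann \cite{uhl} (see \cite{hou} for states of fixed rank). Since the rank
is constant, the equation $\dot\rho=X\rho+\rho X$ has a unique Hermitian
solution $X(t)$ whose compression to the kernel of $\rho$ vanishes. It is
piecewise smooth. The Bures length is
\begin{equation}
L=\int_0^\tau\sqrt{\Tr[\rho X^2]}\,dt .
\end{equation}
For any lift and any Hermitian $Y$, both $2\re\Tr[(YW)^\dagger\dot W]$ and
$2\re\Tr[(YW)^\dagger XW]$ equal $\Tr[Y\dot\rho]$. So $\dot W-XW$ is
orthogonal, in the real inner product, to every matrix $YW$, and
\begin{equation}
\|\dot W-YW\|^2=\|\dot W-XW\|^2+\Tr\left[\rho(X-Y)^2\right]. \label{pyth}
\end{equation}
Taking $Y=0$, we see that every lift has length $\int\|\dot W\|dt\ge L$, with
equality exactly when $\dot W=XW$. Such a lift is called \textit{parallel}.
Equation (\ref{pyth}) also shows that a lift is parallel as soon as
$\dot W=YW$ for some Hermitian $Y(t)$.

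Let $\dot T=XT$ with $T(0)=I$. If $W(0)W^\dagger(0)=\rho(0)$, then
$W(t)=T(t)W(0)$ is a parallel lift, because $WW^\dagger$ and $\rho$ solve the
same linear equation. We put
\begin{equation}
z_m=\Tr\left[\rho(0)T(\tau)^m\right],\qquad z=z_1 . \label{zm}
\end{equation}
On a parallel lift $\Tr[W^\dagger\dot W]=\Tr[\rho X]=0$, so $Z[W]=z$. The
argument $\gamma$ of $z$ is the Uhlmann phase, and we call $|z|$ the
visibility. The number $z_m$ belongs to the cycle repeated $m$ times.

A lift will be called a \textit{cyclic ensemble} if its columns
$w_k=\sqrt{q_k(t)}\,\psi_k(t)$, with unit vectors $\psi_k$, never vanish and
satisfy
\begin{equation}
\langle\psi_k|\dot\psi_k\rangle=0,\qquad w_k(\tau)=e^{i\theta_k}w_k(0).
\label{ens}
\end{equation}
Thus $\rho=\sum_kq_k|\psi_k\rangle\langle\psi_k|$, and each member runs
through a closed curve of pure states with A-A phase $\theta_k$. The members
need not be orthogonal, and their weights may vary. The ensemble has a length
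and a distribution of phases,
\begin{equation}
\Lambda=\int_0^\tau\left\{\sum_k\left[\Big(\frac{d\sqrt{q_k}}{dt}\Big)^2
+q_k\|\dot\psi_k\|^2\right]\right\}^{1/2}dt,\qquad
\mu=\sum_kq_k(0)\,\delta_{\theta_k}. \label{Lam}
\end{equation}

The simplest case is a \textit{separated} cycle, which has a cyclic ensemble
whose members stay in fixed, mutually orthogonal subspaces. On the $k$th
subspace define
$Y=\dot q_k/2q_k+|\dot\psi_k\rangle\langle\psi_k|+|\psi_k\rangle\langle\dot\psi_k|$.
Then $\dot W=YW$, so the ensemble is parallel, $\Lambda=L$, and
$z=\sum_kq_k(0)e^{i\theta_k}$. The next example shows that parallel ensembles
also occur without separation.

\textit{Example I}. --For $0<\theta<2\pi$ and $0\le s\le1$, consider the
precessing spin
\begin{equation}
\chi_\theta(s)=\begin{pmatrix}\sqrt{1-\theta/2\pi}\;e^{i\theta s}\\[2pt]
\sqrt{\theta/2\pi}\;e^{i(\theta-2\pi)s}\end{pmatrix},\qquad
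\frac{d\chi_\theta}{ds}=\ell(\theta)
\begin{pmatrix}0&ie^{2\pi is}\\-ie^{-2\pi is}&0\end{pmatrix}\chi_\theta .
\label{chi}
\end{equation}
The square matrix is Hermitian and unitary. So $\chi_\theta$ is parallel, has
speed $\ell(\theta)$, and ends at $e^{i\theta}\chi_\theta(0)$. It is the
familiar curve which attains the bound (\ref{ell}). Since
$\ell(2\pi-\theta)=\ell(\theta)$, the vector $\chi_{2\pi-\theta}$ solves the
same equation. Hence the mixture of $\chi_\theta$ and $\chi_{2\pi-\theta}$
with constant weights $p$ and $1-p$ is a parallel cyclic ensemble, with
\begin{equation}
L=\ell(\theta),\qquad z=\cos\theta+i(2p-1)\sin\theta . \label{qubit}
\end{equation}
Up to phases, both members evolve under $e^{i\pi s\sigma_z}$. The cycle is
therefore unitary, and it is the precession treated in Example I of
Ref.~\cite{fc}. Its two members are the ends of the chord which passes through
the Bloch vector parallel to the field. In general they are not eigenstates of
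$\rho$.

Now we turn to an arbitrary cycle. The relation of the Bures metric and the
Uhlmann transport to ensembles is known \cite{fi,sjoens}. To make each member
cyclic we diagonalize the holonomy, as S\"{o}nnerborn \cite{son24} did for
closed curves of subspaces.

\textit{Theorem 1:} Every cycle has a parallel cyclic ensemble. All such
ensembles give the same distribution $\mu$, and
$\int e^{im\theta}d\mu=z_m$ for $m\ge0$. This is the only way of assigning a
distribution to every cycle such that

(i) a separated cycle receives $\sum_kq_k(0)\delta_{\theta_k}$;

(ii) $\mu^{AB}=\mu^B$ whenever $\rho^{AB}(t)$ and its marginal $\rho^B(t)$ are
cycles of equal Bures length.

\noindent The corresponding two properties likewise characterize $z$.

Let $r$ be the rank, and take a parallel lift with $r$ columns. The matrices
$W(0)$ and $W(\tau)$ have full column rank and represent the same state, so
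$W(\tau)=W(0)V$ with $V$ unitary. Multiplying $W$ on the right by a constant
unitary matrix, we can make $V$ diagonal. Each column solves $\dot w_k=Xw_k$,
so it never vanishes and $\langle w_k|\dot w_k\rangle$ is real. This gives
Eq.~(\ref{ens}). In any parallel cyclic ensemble
$T(\tau)w_k(0)=e^{i\theta_k}w_k(0)$, and therefore
$\sum_kq_k(0)e^{im\theta_k}=\Tr[\rho(0)T(\tau)^m]$. These moments determine
$\mu$.

Property (i) holds because a separated ensemble is parallel. For (ii), expand
a parallel cyclic ensemble of $\rho^{AB}$ in a fixed orthonormal basis of $A$,
$w_k=\sum_a|a\rangle\otimes w_{ka}$. The vectors $w_{ka}$ form a lift of
$\rho^B$ of length $L^{AB}=L^B$, which is thus parallel. Each $w_{ka}$ then
vanishes either always or never, and $w_{ka}(\tau)=e^{i\theta_k}w_{ka}(0)$.
The nonzero ones form a parallel cyclic ensemble with the same distribution.
For uniqueness, take a parallel cyclic ensemble of $\rho$ and form
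$\rho^{AB}=\sum_k|k\rangle\langle k|\otimes|w_k\rangle\langle w_k|$. This is a
separated cycle with marginal $\rho$ and length $\Lambda=L$. So (i) and (ii)
fix the distribution, or the number, assigned to $\rho$. This proves the
theorem.

Property (ii) takes the place of the theorem of Ref.~\cite{fc}, where the
hypothesis is that only $B$ is driven. That hypothesis cannot suffice for a
phase which depends on the path alone. Indeed, the state
$\sqrt p\,|00\rangle+\sqrt{1-p}\,e^{-2\pi it/\tau}|11\rangle$ is driven on $B$
only and gains the A-A phase $2\pi(1-p)$, while $\rho^B$ stays at rest.

We can now find how long a cycle must be to produce a given distribution.
Define
\begin{equation}
\mathcal L(\mu)=\arccos\int\cos\ell(\theta)\,d\mu(\theta). \label{Lmu}
\end{equation}

\textit{Theorem 2:} Every cyclic ensemble satisfies
$\Lambda\ge\mathcal L(\mu)$. In particular, every cycle satisfies
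$L\ge\mathcal L(\mu)$, with $\mu$ given by Theorem 1. Conversely, let
$\mu=\sum_{k=1}^nq_k\delta_{\theta_k}$ with $q_k>0$ and $\sum_kq_k=1$. In
dimension $2n$ there are separated cycles with initial weights $q_k$, phases
$\theta_k$, and length arbitrarily close to $\mathcal L(\mu)$. The bound is
attained if no $\theta_k$ equals $\pi$.

The idea is to unroll the path of each member into a complex plane. Write
$\ell_k=\ell(\theta_k)$ and $s_k(t)=\int_0^t\|\dot\psi_k\|dt'$. By the
inequality for pure states, $s_k(\tau)\ge\ell_k$. Choose $c_k\in[0,1]$ with
$c_ks_k(\tau)=\ell_k$, and put
\begin{equation}
x_k(t)=\sqrt{q_k(t)}\;e^{ic_ks_k(t)} .
\end{equation}
The curve $x(t)$ lies on the unit sphere of $\mathbb C^n$. By Eq.~(\ref{Lam})
its length is at most $\Lambda$. Since $q_k(\tau)=q_k(0)$, its end points
satisfy $\re\langle x(0)|x(\tau)\rangle=\sum_kq_k(0)\cos\ell_k$. Their
distance on the sphere is therefore $\mathcal L(\mu)$, which proves the bound.

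For the converse, take $\tau=1$ and suppose first that no $\theta_k$ equals
$\pi$, so that all $\ell_k<\pi$. Let
\begin{equation}
y_k(t)=\sqrt{q_k}\,\left(1-t+te^{i\ell_k}\right),\qquad x=y/\|y\| .
\label{chord}
\end{equation}
The curve $x$ is a great-circle arc of length $\mathcal L(\mu)$, and none of
its components vanishes. Write $x_k=|x_k|e^{i\alpha_k}$, where $\alpha_k$ runs
from $0$ to $\ell_k$. In the $k$th of $n$ orthogonal copies of $\mathbb C^2$
set
\begin{equation}
w_k=|x_k|\,\chi_{\theta_k}(\alpha_k/\ell_k). \label{roll}
\end{equation}
If $\theta_k=0$, use a fixed unit vector in place of $\chi_{\theta_k}$; one
dimension is then enough. These columns form a separated cyclic ensemble with
the required data. Since $\|\dot w_k\|=|\dot x_k|$, its length is
$\mathcal L(\mu)$. If some but not all $\theta_k$ equal $\pi$, add
$i\epsilon t(1-t)$ to the corresponding $y_k$, with $\epsilon>0$. The
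construction applies as before. The lengths tend to $\mathcal L(\mu)$ as
$\epsilon\to0$, because $\|y\|$ stays away from zero. If all $\theta_k=\pi$,
constant weights give the length $\pi=\mathcal L(\mu)$. This completes the
proof.

\textit{Example II}. --Take $\mu=(1-q)\delta_0+q\delta_\theta$ with $0<q<1$
and $\theta\ne0,\pi$. The construction gives a qutrit with one member at rest
and the other following $\chi_\theta$ in the orthogonal plane. The weight of
the moving member is
\begin{equation}
q(t)=\frac{qf(t)}{1-q+qf(t)},\qquad f(t)=1-4t(1-t)\sin^2\frac{\ell(\theta)}2 .
\end{equation}
This member is depleted while it travels and is refilled at the end. We obtain
\begin{equation}
z=1-q+qe^{i\theta},\qquad 1-\cos L=q\,[1-\cos\ell(\theta)], \label{qutrit}
\end{equation}
which is equality in Eq.~(\ref{main}). With constant weights the length would
be $\sqrt q\,\ell(\theta)$. For $q=1/2$ and $\theta\to\pi$, the two lengths
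tend to $\pi/2$ and $\pi/\sqrt2$.

Every $z\ne1$ in the closed unit disc has a unique representation
$z=1-q+qe^{i\theta}$ with $0<q\le1$ and $0<\theta<2\pi$. Here $e^{i\theta}$ is
the second point at which the line through $1$ and $z$ meets the unit circle.
For $z=1$ we put $q=0$. Many distributions have the same mean $z$, and we show
next that the one in Example II is the cheapest.

\textit{Theorem 3:} (a) Every cycle satisfies Eq.~(\ref{main}). For each
$d\ge3$ and each $z$ in the closed unit disc, the right side is the infimum of
$L$ over the cycles with that value of $z$. It is attained whenever $z$ is not
real. (b) For $d=2$ the minimum is
\begin{equation}
L=\ell(\arccos\re z), \label{d2}
\end{equation}
and it is attained by a unitary cycle for every $z$.

For $0<\theta<2\pi$ let $\alpha=(\theta-\pi)/2$. Then
$1-e^{i\theta}=2\cos\alpha\,e^{i\alpha}$ and
$\ell(\theta)/2=\sqrt{\pi^2/4-\alpha^2}$. On the open right half-plane define
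\begin{equation}
F(Re^{i\alpha})=R\,h(\alpha),\qquad
h(\alpha)=\frac{\sin^2\sqrt{\pi^2/4-\alpha^2}}{\cos\alpha},
\end{equation}
and put $F(0)=0$. Then $F(1-e^{i\theta})=1-\cos\ell(\theta)$ for all $\theta$.
The product formulas for the sine and the cosine give
\begin{equation}
h(\alpha)=\frac{\pi^2}{4}\prod_{j=1}^\infty
\left(1-\frac1{4j^2}+\frac{\alpha^2}{j^2\pi^2}\right)^{2}
\left(1-\frac{4\alpha^2}{(2j+1)^2\pi^2}\right)^{-1}. \label{prod}
\end{equation}
Each factor is a power series in $\alpha^2$ with nonnegative coefficients, and
the product converges locally uniformly for complex $|\alpha|<3\pi/2$. Hence
$h>0$ and $h''\ge0$ on $(-\pi/2,\pi/2)$. The Hessian of $F$ has the
eigenvalues $0$ and $(h+h'')/R$. So $F$ is convex and, being homogeneous of
degree one, subadditive. Therefore
\begin{equation}
1-\cos\mathcal L(\mu)=\sum_kq_k(0)F(1-e^{i\theta_k})\ge F(1-z)
=q\,[1-\cos\ell(\theta)].
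\end{equation}
Together with Theorem 2, this is Eq.~(\ref{main}). The converse part of
Theorem 2, applied to $(1-q)\delta_0+q\delta_\theta$, needs at most three
dimensions. This proves (a).

For a qubit cycle of rank two, take a parallel cyclic ensemble with two
members. Then
\begin{equation}
e^{i(\theta_1+\theta_2)}=\frac{\det W(\tau)}{\det W(0)}
=\exp\int_0^\tau\Tr X\,dt>0 .
\end{equation}
So $\theta_2=-\theta_1$ modulo $2\pi$, which gives $\re z=\cos\theta_1$ and
$\ell(\theta_1)=\ell(\theta_2)$. Theorem 2 now yields
$L\ge\ell(\arccos\re z)$. For rank one this is the inequality for pure states.
By Eq.~(\ref{qubit}), Example I attains the bound for every $z\neq1$, and a
state at rest attains it for $z=1$. This proves (b).

For the holonomy $e^{i\Theta\sigma_z}$ with $|\Theta|\le\pi$, part (b)
improves the bound $L\ge|\Theta|$ of Ref.~\cite{he} to
$L^2\ge|\Theta|(2\pi-|\Theta|)$, without any symmetry assumption. Also, since
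$\cos\theta\ge\cos\ell(\theta)$, Theorem 2 gives $L\ge\arccos\re z$. An
Uhlmann phase $\pi$, or a nodal point $z=0$, thus requires $L\ge\pi/2$ in
general. For a qubit it requires $L\ge\sqrt3\,\pi/2$. Both constants are
sharp.

Theorem 3 also gives the largest phase of a short cycle. Let
\begin{equation}
\kappa=\min_{0<\theta<\pi}\frac{1-\cos\ell(\theta)}{\sin\theta}
\le1-\cos\frac{\sqrt3\,\pi}{2}<1.92 .
\end{equation}
The upper estimate is the value at $\theta=\pi/2$. The minimum exists and is
positive, since the ratio tends to $\pi$ and to $\infty$ at the two ends. For
$L<\pi/2$, Eq.~(\ref{main}) gives $\kappa|\im z|\le1-\cos L$, while
$\re z\ge\cos L$. Hence
\begin{equation}
|\gamma|\le\arctan\frac{1-\cos L}{\kappa\cos L}=\frac{L^2}{2\kappa}+O(L^4).
\end{equation}
Example II, with the minimizing $\theta$ and $q\to0$, attains the leading term
with visibility tending to one. For pure states, Eq.~(\ref{ell}) allows only
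$L^2/2\pi+O(L^4)$. Mixed states thus gain the factor $\pi/\kappa>1.6$.

The cycles of Example II have varying eigenvalues, so one might expect a
stronger inequality for the unitary evolutions considered in Ref.~\cite{fc}.
We show that there is none which is independent of the dimension. The
construction adapts the scale-invariant catalyst of van Dam and Hayden
\cite{vdh}. Closeness of the states would not be enough here, since the length
and the holonomy depend on time derivatives. We need the following estimate.

\textit{Lemma:} Let a lift of a cycle satisfy $\dot W=YW$, where $Y(t)$ is
Hermitian with operator norm at most $M$. Let $W'$ be a lift, of the same
size, of another cycle $\rho'$, with $\|W'-W\|\le\epsilon$ and
$\|\dot W'-\dot W\|\le\epsilon$ for all $t$. Then $L'\le L+\tau\epsilon$ and
$|z'_m-z_m|\le C\epsilon$, where $C$ depends only on $M$, $\tau$, and $m$.

The first claim holds because $W$ has length $L$ and $W'$ has length at least
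$L'$. Applying Eq.~(\ref{pyth}) to $\rho'$, we get
\begin{equation}
\Tr\left[\rho'(X'-Y)^2\right]\le\|\dot W'-YW'\|^2\le(1+M)^2\epsilon^2 .
\end{equation}
Extend both cycles and $Y$ periodically, and continue $W$ by its differential
equation. Let $W''$ be the parallel lift of $\rho'$ starting at $W'(0)$. Then
\begin{equation}
\frac{d}{dt}(W''-W)=Y(W''-W)+(X'-Y)W'',
\end{equation}
and the last term has norm at most $(1+M)\epsilon$. Gronwall's inequality
gives $\|W''-W\|\le\epsilon[1+(1+M)t]e^{Mt}$. The second claim follows,
because $z_m=\Tr[W^\dagger(0)W(m\tau)]$, the same formula gives $z'_m$ in
terms of $W''$, and all these lifts have unit norm.

As a first application, compare the parallel lift $(W,0)$ with
$(\sqrt{1-\eta^2}\,W,\;\eta I/\sqrt d)$ for small $\eta$. The latter is a lift
of $(1-\eta^2)\rho+\eta^2I/d$. So the bounds of Theorems 2 and 3 are also
approached by cycles of full rank, in the same dimension.

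\textit{Theorem 4:} For every distribution $\mu$ with finitely many atoms,
there is a sequence of unitary cycles of full rank, on finite-dimensional
spaces, for which $z_m\to\int e^{im\theta}d\mu$ for all $m$ and
$L\to\mathcal L(\mu)$.

Take a separated cycle from Theorem 2 whose length is as close to
$\mathcal L(\mu)$ as desired. Its ensemble can be written as $W=\Phi DE$. Here
$D=\operatorname{diag}(\sqrt{q_k(t)})$,
$E=\operatorname{diag}(e^{i\theta_kt})$, and $\Phi(t)$ is an isometry with
$\Phi(1)=\Phi(0)$. We shall replace $D$ by an operator with constant singular
values. Cut $[0,1]$ into intervals of lengths $q_k(t)$, with left ends
$Q_k=\sum_{j<k}q_j$, and define a unitary map
$G_t:L^2[0,1]\to\mathbb C^n\otimes L^2[0,1]$ by
\begin{equation}
(G_tg)_k(u)=\sqrt{q_k}\;g(Q_k+q_ku).
\end{equation}
If $K$ is an integral operator on $[0,1]$, then $S=G_tKG_t^\dagger$ has
constant singular values. Its blocks have the kernels
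\begin{equation}
S_{jk}(u,v)=\sqrt{q_jq_k}\;K(Q_j+q_ju,\,Q_k+q_kv). \label{S}
\end{equation}
For small $\delta>0$, choose a real smooth function $b$ with compact support
in $(-\infty,\ln\delta)$, such that $\int b^2=1/2$ and
$\int b'^2\le\delta$. A sufficiently wide bump has these properties. Let
\begin{equation}
K(x,y)=|x-y|^{-1/2}\,b(\ln|x-y|). \label{K}
\end{equation}
This kernel vanishes near the diagonal and is smooth on the closed square. Any
kernel of the form $|x-y|^{-1/2}g(\ln|x-y|)$ has squared norm
\begin{equation}
2\int_0^1(1-\xi)\,g(\ln\xi)^2\,\frac{d\xi}{\xi}\le2\int g^2 . \label{norm}
\end{equation}
In particular, $1-\delta\le\|K\|^2\le1$. We claim that, uniformly in $t$,
\begin{equation}
\|S-D\otimes K\|+\|\dot S-\dot D\otimes K\|=O(\sqrt\delta). \label{claim}
\end{equation}
The constants here and below depend only on the fixed cycle.

The diagonal blocks are
$S_{kk}=\sqrt{q_k}\,|u-v|^{-1/2}b(\ln|u-v|+\ln q_k)$. A translation by $a$
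changes $b$ by at most $|a|\sqrt\delta$ in $L^2$. So Eq.~(\ref{norm}) gives
\begin{equation}
\|S_{kk}-\sqrt{q_k}K\|^2\le2\delta\,q_k\ln^2q_k,\qquad
\Big\|\dot S_{kk}-\frac{\dot q_k}{2q_k}S_{kk}\Big\|^2
\le2\delta\,\frac{\dot q_k^2}{q_k}.
\end{equation}
For $j>k$, the arguments $x$ and $y$ of $K$ in Eq.~(\ref{S}) differ by
\begin{equation}
\xi=q_k(1-v)+\sum_{k<i<j}q_i+q_ju .
\end{equation}
At fixed $u$ and $v$ this gives $|\dot\xi|\le\xi\max_i|\dot q_i/q_i|$. The
kernels of $S_{jk}$ and $\dot S_{jk}$ are therefore bounded by a constant
times $\sqrt{q_jq_k/\xi}\,(|b|+|b'|)$, with $b$ and $b'$ evaluated at
$\ln\xi$. Now $dx\,dy=q_jq_k\,du\,dv$, and $x$ and $y$ lie on opposite sides
of the cut $Q_j$. At given $\xi$, the variable $y$ thus ranges over a set of
length at most $\xi$. Both squared norms are bounded by a constant times
\begin{equation}
\int_0^\delta\left[b(\ln\xi)^2+b'(\ln\xi)^2\right]d\xi
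\le\delta\int(b^2+b'^2)=O(\delta).
\end{equation}
The case $j<k$ is symmetric, and Eq.~(\ref{claim}) follows.

To reach a finite dimension, approximate $K(x,y)$ and its first derivatives
uniformly within $\delta$ by a polynomial $P(x,y)$ and its derivatives. Then
rescale $P$ by a factor $1+O(\delta)$ so that $\|P\|=1$. By Eq.~(\ref{S}), the
estimate (\ref{claim}) remains true with $P$ in place of $K$. Let $\mathcal P$
be the space of polynomials in one variable of degree at most that of $P$. The
operator $P$ acts within $\mathcal P$ and vanishes on its orthogonal
complement, and $G_t$ maps $\mathcal P$ into $\mathbb C^n\otimes\mathcal P$. So
\begin{equation}
W'=(\Phi\otimes I)\,G_tPG_t^\dagger\,(E\otimes I)
\end{equation}
is a finite matrix. It is a lift of $\rho'=J\,PP^\dagger J^\dagger$, where
$J(t)=(\Phi\otimes I)G_t|_{\mathcal P}$ is a smooth isometry with $J(1)=J(0)$.
The Hermitian operator
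$H=i\hbar(\dot JJ^\dagger-J\dot J^\dagger-JJ^\dagger\dot JJ^\dagger)$
satisfies $i\hbar\dot J=HJ$. Hence $\rho'$ is a unitary cycle.

By Eq.~(\ref{claim}), $W'$ and its derivative are within $O(\sqrt\delta)$ of
$W\otimes P$ and its derivative. The lift $W\otimes P$ has the same $L$ and
$z_m$ as $W$. It is generated by $X\otimes I$, whose operator norm does not
depend on $\delta$. The Lemma gives $z'_m\to z_m$ and $\limsup L'\le L$ as
$\delta\to0$. A small admixture of the identity gives full rank and keeps the
cycle unitary. We thus obtain a sequence with the required moments and with
$\limsup L'\le\mathcal L(\mu)$. Convergence of the moments implies weak
convergence of the distributions, and $\cos\ell$ is continuous on the circle.
So Theorem 2 gives $\liminf L'\ge\mathcal L(\mu)$, and the theorem is proved.

Let us compare these results with the interferometric phase \cite{sjo,tong}.
If the nonzero eigenvalues are nondegenerate, the eigenvectors, each
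transported as in Eq.~(\ref{ens}), form a cyclic ensemble. The interferometric
phase and visibility are those of
$z_{\rm int}=\sum_kq_k(0)e^{i\theta_k}$, and $\Lambda$ is the length in the
metric of Ref.~\cite{sjomet}. The lower bounds in Theorems 2 and 3(a) hold for
any cyclic ensemble, so they hold for $\Lambda$ and $z_{\rm int}$. The members
of a separated cycle are eigenvectors. These bounds are therefore sharp here
too, provided that eigenvectors are followed smoothly through level crossings.
No crossing occurs in Example II when $q<1/2$.

For unitary evolution the two phases behave differently. The weights of the
eigenvectors are then constant, and Minkowski's inequality gives
S\"{o}nnerborn's bound $\Lambda^2\ge\sum_kq_k\ell(\theta_k)^2$ \cite{son25}. We
can repeat the proof of Theorem 3(a) with $h$ replaced by
\begin{equation}
h_0(\alpha)=\frac{\pi^2-4\alpha^2}{2\cos\alpha}
=\frac{\pi^2}2\prod_{j=1}^\infty
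\left(1-\frac{4\alpha^2}{(2j+1)^2\pi^2}\right)^{-1},
\end{equation}
for which $F(1-e^{i\theta})=\ell(\theta)^2$. The result is
\begin{equation}
\Lambda\ge\sqrt q\;\ell(\theta)\qquad\text{for}\qquad
z_{\rm int}=1-q+qe^{i\theta}, \label{int}
\end{equation}
and a qutrit with constant weights attains it. If $U(t)$ transports each
eigenvector in parallel, the phase of Ref.~\cite{fc} equals
$\arg z_{\rm int}$, so Eq.~(\ref{int}) is its sharp bound in that case. By
Theorem 4 and the limit noted in Example II, both S\"{o}nnerborn's bound and
Eq.~(\ref{int}) become false when the Uhlmann holonomy and the Bures length
are substituted, even for unitary cycles.

In geometric terms, the $\theta_k$ of Theorem 1 are the eigenphases of the
holonomy $V$ in Uhlmann's bundle. Writing $\ell(V)$ for the matrix with the
same eigenvectors and with eigenvalues $\ell(\theta_k)$, Theorem 2 reads
\begin{equation}
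L\ge\arccos\Tr\left[W^\dagger(0)W(0)\cos\ell(V)\right].
\end{equation}
It solves the isoholonomic problem for every $V$ commuting with
$W^\dagger(0)W(0)$, when $d$ is at least twice the rank. It is also a speed
limit. Suppose that the cycle occurs in part of a finite closed system with
energy uncertainty $\Delta H(t)$. Purifying the total state and removing its
dynamical phase, we obtain a lift of speed $\Delta H/\hbar$ \cite{aa90}. Hence
$\int_0^\tau\Delta H\,dt\ge\hbar L$. Equality holds when a parallel lift,
regarded as a vector $|W\rangle$, is driven by
$i\hbar(|\dot W\rangle\langle W|-|W\rangle\langle\dot W|)$. So
Eqs.~(\ref{main}) and (\ref{d2}) give the exact infimum of the time needed to
generate a given phase and visibility at a given mean energy uncertainty.

In summary, every cycle of mixed states carries a distribution of A-A phases
which is fixed by its path and characterized by two properties. We have found
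the least length compatible with each distribution, and with each phase and
visibility in every dimension. The general bound remains sharp for unitary
evolutions of large systems. We have not determined the least length when the
initial state and a holonomy not commuting with it are both prescribed, nor
the optimum over unitary cycles at a fixed $d\ge3$. Evolutions whose rank
changes are not covered.

\end{document}
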